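# Deterministic and Exact Multi-Source Shortest Paths in the HYBRID Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $(1+\varepsilon)$-approximate distances from $k$ arbitrary sources can be computed deterministically in $\tilde O(\sqrt k/\varepsilon^2)$ rounds of the HYBRID model. For constant $\varepsilon$ this is optimal up to polylogarithmic factors. The previous algorithm with this running time was randomized and had stretch $3+\varepsilon$. We also compute *exact* distances from $k$ arbitrary sources in $(n^{1/4}k^{1/8}+(nk)^{3/13}+\sqrt k)\,n^{o(1)}$ rounds. This improves exact single-source shortest paths from $\tilde O(n^{1/3})$ to $n^{1/4+o(1)}$ rounds.

## 1. Introduction

The network is a connected graph $G=(V,E)$ with identifiers $1,\dots,n$ and integer edge weights in $[1,W]$, where $W=\mathrm{poly}(n)$. Local computation is free. In a round of $\mathsf{HYBRID}(\infty,\gamma)$ [1], neighbours exchange messages of unlimited size. In addition, each node may send $\gamma$ bits to, and receive $\gamma$ bits from, arbitrary nodes. We assume $\log^2n\le\gamma\le\mathrm{poly}(n)$. The standard model $\mathsf{HYBRID}$ has $\gamma=\Theta(\log^2 n)$.

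In the $k$-SSP problem, every node must learn its distance from each of $k$ sources. The cases $k=1$ and $k=n$ are SSSP and APSP.

### Best previous results

- **Lower bound.** $k$-SSP needs $\tilde\Omega(\sqrt k)$ rounds for any constant stretch [2], and $\tilde\Omega(\sqrt{k/\gamma})$ rounds for general $\gamma$ (see [3]).
- **Approximate distances.** Schneider [3] gave randomized algorithms with $\tilde O(\varepsilon^{-2}(1+\sqrt{k/\gamma}))$ rounds. Their stretch is $3+\varepsilon$ for arbitrary sources. It is $1+\varepsilon$ if $k\le\gamma$, or if the sources are random and the model is standard. Chang, Hecht, Leitersdorf and Schneider [4] made the single-source case deterministic. Stretch 3 is possible in $\tilde O(n^{1/3}+\sqrt k)$ rounds [5].
- **Exact distances.** Censor-Hillel, Leitersdorf and Polosukhin [5] handle up to $n^{1/3}$ arbitrary sources in $\tilde O(n^{1/3})$ rounds. No faster algorithm for general graphs was known even for one source. They also handle $k$ random sources in $\tilde O(n^{1/3}+k^2/n)$ rounds. Kuhn and Schneider [2] solve APSP in $\tilde O(\sqrt n)$ rounds. All these algorithms are randomized.
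- **Deterministic APSP.** On general weighted graphs, the best stretch achieved in $\tilde O(\sqrt n)$ rounds was $O(\log n/\log\log n)$ [4, 6].

### New results

**Theorem 1.** For any $k$ sources and any $\varepsilon\in(0,1]$, $k$-SSP with stretch $1+\varepsilon$ can be solved deterministically in $\tilde O(\varepsilon^{-2}(1+\sqrt{k/\gamma}))$ rounds of $\mathsf{HYBRID}(\infty,\gamma)$.

This subsumes all three cases of the main theorem of [3]. It lowers the stretch from $3+\varepsilon$ to $1+\varepsilon$ and removes the randomness.

**Theorem 2.** For any $k$ sources, exact $k$-SSP can be solved in $\mathsf{HYBRID}$, with high probability (w.h.p.), in
$$\big(n^{1/4}k^{1/8}+(nk)^{3/13}+\sqrt k\,\big)\cdot n^{o(1)}\quad\text{rounds.}$$

The table compares exact algorithms, omitting $n^{o(1)}$ factors.

| Number of arbitrary sources | Previously published | Theorem 2 |
|---|---|---|
| $1$ | $n^{1/3}$ | $n^{1/4}$ |
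| $n^{1/3}$ | $n^{1/3}$ | $n^{4/13}$ |
| $k\ge n^{6/7}$ | $n^{1/2}$ | $\sqrt k$ (optimal) |

We do not claim that Theorem 2 is optimal for $k<n^{6/7}$. For random sources, [5] remains faster in a middle range of $k$.

**Theorem 3.** In $\mathsf{HYBRID}$, exact APSP can be solved deterministically in $\tilde O(\sqrt n)$ rounds, and exact SSSP in $\tilde O(n^{1/3})$ rounds.

Theorems 2 and 3 also hold if the two directions of an edge have different weights in $\{0,\dots,W\}$.

### Approach

We build a deterministic skeleton on $\tilde O(n/T)$ vertices. It is a union of weighted cliques, each known to many nearby nodes. A source enters only through a vector of initial values, so the proxy sources that cause the factor 3 in [3] are not needed.

One step on such a skeleton normally costs $T$ rounds. The main new tool for Theorem 2 (Lemma 7) performs polynomially many steps of a shortest-path search in $Tn^{o(1)}$ rounds in total. We combine it with a directed hopset that can be built from such searches.

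Throughout, $n$ is sufficiently large, and a *word* has $O(\log n)$ bits.

## 2. Tools and a deterministic skeleton

We use three published results, together with standard PRAM routines.

**(T1) Shared memory [7].** A step of a $p$-processor PRAM with $\mathrm{poly}(p)$ memory can be simulated deterministically in $O(\log^2p)$ steps of a $p$-processor bounded-degree network.

The simulation is non-uniform, which is harmless because local computation is free. Concurrent accesses are resolved by sorting. We let each node play $\Theta(\gamma/\log n)$ processors. The global mode then provides a shared memory, and a PRAM computation of work $w$ and depth $d$ takes $\tilde O(d+w/(n\gamma))$ rounds.

**(T2) Network decomposition [8].** For any $t\ge1$, in $\tilde O(t)$ deterministic local rounds one can partition $V$ into clusters of weak hop diameter $\tilde O(t)$. The clusters receive $O(\log n)$ colours, and clusters of equal colour are more than $t$ hops apart. A maximal independent set of $G^t$ can be found in the same time.

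**(T3) Approximate SSSP [9].** In the *Minor-Aggregation* model, vertices and edges are processors. A round has three parts, in which all values have $\tilde O(1)$ bits:

1. Each edge decides whether to be contracted.
2. The vertices of each resulting supernode learn an aggregate of their values.
3. Each edge between supernodes learns the aggregates at its ends and chooses a value for each end. The vertices of each supernode learn an aggregate of the values chosen for it.

An *Euler call* orients a given even-degree subgraph so that in-degrees equal out-degrees. The subgraph may use $\tilde O(1)$ additional virtual vertices.

Consider a connected undirected graph with $O(n)$ vertices and weights at most $\mathrm{poly}(n)$. A $(1+\varepsilon)$-approximate shortest-path tree of it can be computed deterministically with $\tilde O(\varepsilon^{-2})$ Minor-Aggregation rounds and Euler calls. This is the result used in [3, 4].

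### The skeleton

Fix an integer $T\ge1$ and apply (T2) with $t=6T$. Let $C(v)$ be the cluster of $v$. Let $C^+$ be the set of nodes within $T$ hops of $C$. Each node lies in $O(\log n)$ sets $C^+$. Write $d_C$ for distance in $G[C^+]$, taken to be infinite for nodes outside $C^+$.

Among the layers at hop distance $1,\dots,T$ from $C$, let $S_C$ be a smallest one. Then $|S_C|\le|C^+|/T$. Define
$$S=\bigcup_C S_C,\qquad X_C=S_C\cup(S\cap C),\qquad b_C=|X_C|.$$
We call the elements of $S$ *portals*. Each portal lies in $O(\log n)$ sets $X_C$, and $\sum_Cb_C=\tilde O(n/T)$.

A cluster *knows* some data if all nodes within a sufficiently large radius $\tilde O(T)$ of it do.

**Lemma 4.** In $\tilde O(T+x/(T\gamma))$ rounds, all clusters $C$ can simultaneously read or write $xb_C$ words of shared memory each.

*Proof.* We use helper nodes, as in [2]. Each cluster $C$ gives the portals of $S_C$ disjoint sets of $T$ helpers in $C^+$. To access memory, $C$ divides its words evenly among the helpers of the portals in $X_C$. A node helps $O(\log n)$ portals, each lying in $O(\log n)$ sets $X_C$. It therefore handles $\tilde O(1+x/T)$ words. Apply (T1), then flood the results for $\tilde O(T)$ rounds. ∎

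A *block graph* $\Gamma$ is a directed multigraph on $S$ given by one weight matrix on $X_C\times X_C$ for each $C$, known to $C$. An infinite entry means that there is no edge. Given *initial values* $a:S\to\mathbb N$, put
$$\operatorname{dist}(v)=\min_u\,\big(a(u)+d_\Gamma(u,v)\big).$$

The *skeleton* is the block graph with matrices $d_C$. For a source $s$, set $a_s(u)=\min\{nW,d_{C(s)}(s,u)\}$ if $u\in S_{C(s)}$, and $a_s(u)=nW$ otherwise. Let $\operatorname{dist}_s$ be the resulting function.

**Lemma 5.** For all $s,v\in V$,
$$d_G(s,v)=\min\Big\{d_{C(s)}(s,v),\ \min_{u\in S}\big(\operatorname{dist}_s(u)+d_{C(u)}(u,v)\big)\Big\}.$$

*Proof.* Since $\operatorname{dist}_s(u)\ge d_G(s,u)$, no term is smaller than $d_G(s,v)$.

Conversely, follow a shortest $s$–$v$ path from $u_0=s$. If the part after $u_i$ stays in $C(u_i)^+$, stop. Otherwise it meets the layer $S_{C(u_i)}$ before leaving $C(u_i)^+$. Let $u_{i+1}$ be its first vertex in that layer.

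The part from $s$ to $u_1$ has weight at least $a_s(u_1)$. For $i\ge1$, both $u_i$ and $u_{i+1}$ lie in $X_{C(u_i)}$, so the part between them weighs at least as much as a skeleton edge joining them. The final part, from $u_i$ to $v$, has weight at least $d_{C(u_i)}(u_i,v)$. ∎

All finite terms in this formula come from within $\tilde O(T)$ hops of $v$. It therefore suffices that each cluster $C$ learn $\operatorname{dist}_s$ on $X_C$ for every source $s$. An upper estimate within a factor $1+\varepsilon$ gives stretch $1+\varepsilon$. The sources are numbered by prefix sums, and clusters with $b_C\ge1$ read their list using Lemma 4.

## 3. Deterministic algorithms

**Proof of Theorem 1.** We may assume $\varepsilon\ge1/n$, since otherwise there is time to collect all of $G$. Take $T=\lceil\sqrt{k/\gamma}\rceil$. If $S$ is empty, Lemma 5 already solves the problem.

For each source $s$, add to the undirected skeleton a vertex $s^*$, joined to every portal $u$ with weight $a_s(u)$. The resulting graph is connected, and its distances from $s^*$ are $\operatorname{dist}_s$. Clusters sharing a portal are $\tilde O(T)$ hops apart, so they can discard all but one lightest copy of each parallel edge.

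We run (T3) on all $k$ graphs at once, distributing the processors as follows.

- A skeleton edge is simulated by the cluster whose matrix contains it.
- A portal $u$, and its edges to $s^*$ and to virtual vertices, are simulated by $C(u)$.
- The vertex $s^*$, the virtual vertices, and the edges among these are replicated at all clusters with $b_C\ge1$. One fixed such cluster writes on their behalf.

In each instance, the edges simulated by $C$ thus touch only $\tilde O(b_C)$ vertices.

*A Minor-Aggregation round.* Each cluster writes a spanning forest of its contracted edges and the values of its vertices. The union of these forests has the correct connected components. The PRAM finds the components [10] and their aggregates. Each cluster reads the component name and aggregate of each vertex it touches. It computes the values chosen by its edges, aggregates them per endpoint, and writes one value per endpoint. The PRAM aggregates these per component, and the clusters read the results.

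*An Euler call.* As in [3], cycles are removed locally. Each cluster repeatedly orients and removes a cycle among its own edges of the subgraph, until a forest remains. It then writes the forest. All degrees in the union of the forests are even, so the PRAM can orient this union [11].

In both cases, cluster $C$ accesses $\tilde O(kb_C)$ words over all instances. The PRAM uses $\tilde O(kn/T)$ work and $\tilde O(1)$ depth. By Lemma 4 and (T1), each round or call costs $\tilde O(T+k/(T\gamma))=\tilde O(T)$ rounds.

Finally, the PRAM computes the distances from the root in the $k$ output trees, and we apply Lemma 5. ∎

The next lemma adapts the degree tiers of [5] to induced subgraphs of block graphs. From now on the model is the standard one.

**Lemma 6 (closure).** Suppose each of $k$ block graphs $\Gamma$ comes with a family of sets $U\subseteq S$ of size at most $q$. Suppose every portal lies in at most $\lambda$ sets of each family. Then all distances in all induced graphs $\Gamma[U]$ can be written to shared memory deterministically in $\tilde O(T+k\lambda q/T)$ rounds.

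*Proof.* Fix $\Gamma$ and $U$, and let $Y_C=X_C\cap U$. Then $\sum_C|Y_C|=\tilde O(q)$. A cluster with $Y_C\ne\emptyset$ has *tier* $\lfloor\log_2|Y_C|\rfloor$. Every such cluster writes its matrix restricted to $Y_C$.

Process the tiers in decreasing order. Cluster $C$ will compute the distances in both directions between $Y_C$ and $U$. Let $O$ be the union of the sets $Y_{C'}$ of higher tier. Cluster $C$ reads:

- all matrices of its own and lower tiers, which have at most $2|Y_C|\sum_{C'}|Y_{C'}|=\tilde O(q|Y_C|)$ entries;
- the previously computed distances between $Y_C$ and $O$.

Let $d'$ be distance in the union of the matrices it has read. Every higher-tier edge has both ends in $O$. Splitting a shortest path at its last vertex in $O$, if it has one, gives
$$d_{\Gamma[U]}(u,v)=\min\Big\{d'(u,v),\ \min_{z\in O}\big(d_{\Gamma[U]}(u,z)+d'(z,v)\big)\Big\}$$
for $u\in Y_C$ and $v\in U$. The other direction is symmetric. The cluster writes these results.

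Over all graphs and sets, $C$ accesses $\tilde O(k\lambda qb_C)$ words per tier. Addresses are allocated by sorting. Lemma 4 gives the bound. ∎

**Proof of Theorem 3.** For SSSP, take $T=\lceil n^{1/3}\rceil$, so that $|S|=\tilde O(T^2)$. Apply Lemma 6 with $U=S$. Each cluster with $b_C\ge1$ then reads $a_s$ and computes $\operatorname{dist}_s$ on $X_C$.

For APSP, take $T=\lceil\sqrt n\rceil$. The skeleton has $\sum_Cb_C^2=\tilde O(n)$ entries, so every cluster with $b_C\ge1$ can read all of it. Every node $s$ can now compute $\operatorname{dist}_s$. (If $b_{C(s)}=0$, this function is the constant $nW$.) Node $s$ writes these $\tilde O(\sqrt n)$ values, and each cluster reads the $nb_C$ values it needs. In both cases Lemmas 4 and 5 finish the proof. ∎

## 4. Fast searches on the skeleton

The rest of the paper proves Theorem 2. Set
$$T=\big\lceil\max\{(n^2k)^{1/8},(nk)^{3/13},\sqrt k\}\big\rceil,\qquad H=\big\lceil\sqrt{nk/T^3}\big\rceil,\qquad Z=2^{\lceil\log^{2/3}n\rceil}.$$
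The notation $\hat O$ hides factors $Z^{O(1)}=n^{o(1)}$. Since $T^3=O(nk)$, we have $H=\Theta(\sqrt{nk/T^3})$. It follows that
$$H\le T=O(\sqrt n),\qquad k\le T^2,\qquad n(k+H)H=O(T^5).\tag{1}$$

Put $N=T+\sum_Cb_C=\tilde O(n/T)$ and $q=5Z^2\lceil T^2/k\rceil$. Then
$$kNq=\hat O(nT),\qquad \sqrt{N/q}=\tilde O(H).\tag{2}$$

A *search instance* is a digraph on $\hat O(N)$ vertices, with positive integer edge lengths and initial values in $\mathbb N\cup\{\infty\}$. Its edges are of two kinds:

- $\hat O(Nq)$ *explicit* edges, stored in shared memory;
- for each cluster $C$, a matrix known to $C$ on a set $Y_C$ of $\hat O(b_C)$ vertices.

**Lemma 7 (search).** Let $k$ search instances and a depth $H'=\hat O(H)$ be given. In $\hat O(T)$ rounds, w.h.p., we can compute every value $\operatorname{dist}(v)\le H'$, together with a start vertex attaining it.

*Proof.* **Machines.** Let $y=\lceil T/H\rceil\le T$. Compute a maximal independent set of $G^{2y}$ and assign each node to a nearest member. Each member receives at least $y$ nodes. Split these sets into *groups* of size in $[y,2y)$. A group has weak diameter at most $4y$. It can therefore access $y^2$ words of shared memory, and share them among its members, in $\tilde O(y)$ rounds.

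Each cluster $C$ creates $\lceil T/y\rceil$ *machines* for every portal of $S_C$. These are at most $2|C^+|/y$ machines. It distributes them evenly over the at least $|C^+|/(2y)$ groups meeting $C^+$. A group meets at most one set $C^+$ of each colour.

For the search, $C$ uses its own copies of the machines of the portals in $X_C$. Thus $C$ has $M\ge b_CT/y$ machines within $\tilde O(T)$ hops, and each group simulates $\tilde O(1)$ machines.

**Queues.** Fix $C$ with $b=b_C\ge1$, and define
$$\mu=\lceil\min\{H,N/b\}\rceil,\qquad \varphi=\mu b/H,\qquad \nu=\lceil k/\mu\rceil,\qquad g=\lceil\sqrt{M/\nu}\rceil.$$
Then $\mu\le H$ and
$$1\le\min\{b,N/H\}\le\varphi\le2\min\{b,N/H\}.\tag{3}$$

Cluster $C$ divides the instances into $\nu$ batches of size at most $\mu$. In each instance, it assigns the vertices of $Y_C$ independently and uniformly to $g$ parts. A *task* consists of a batch and an ordered pair $(I,J)$ of part indices. There are $\nu g^2\le2M+2\nu$ tasks. Distribute them evenly, so that each machine gets $O(1+k/(\mu M))$ tasks.

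For each instance in its batch, a task maintains a *queue*. The queue stores, for every unsettled $v$ in part $J$, the key
$$\min\{\operatorname{dist}(u)+\ell_C(u,v): u\text{ is settled and lies in part }I\},$$
where $\ell_C$ is the matrix of $C$. The matrices and partitions are flooded to the machines once. The partitions are also written to shared memory. This setup takes $\hat O(T+k/T)=\hat O(T)$ rounds.

**Stages.** Each instance runs Dijkstra's algorithm in stages $t=0,\dots,H'$. Stage $t$ settles $F_t=\{v:\operatorname{dist}(v)=t\}$ in three steps.

1. The PRAM contacts the queues whose posted minimum key is $t$. They list their vertices of key $t$.
2. The PRAM adds the unsettled vertices that get value $t$ from an initial value or an explicit edge. This yields $F_t$. It relaxes the explicit edges leaving $F_t$.
3. Each queue whose two parts meet $F_t$ receives $t$ and this intersection. It updates its keys and posts its new minimum.

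This is correct because all lengths are positive. A start vertex is passed along with each value.

A queue participates in stage $t$ only if its parts meet $F_t$. It then exchanges $O(1)$ words per vertex of the intersection. The sets $F_t$ do not depend on the random partitions. By Chernoff bounds, w.h.p. each queue of $C$ exchanges $\tilde O(1+|F_t\cap Y_C|/g)$ words in stage $t$, and $\hat O(1+b/g)$ words in total.

**Schedule.** Divide the execution into *slots*. In one slot, a queue of $C$ exchanges at most $\lceil\varphi/g\rceil$ items of $O(1)$ words each. An instance proceeds to its next step when all its queues have finished, regardless of the other instances.

By (3), $|F_t\cap Y_C|=\hat O(\varphi(1+|F_t|H/N))$. Hence stage $t$ takes $\hat O(1+|F_t|H/N)$ slots. Since $\sum_t|F_t|=\hat O(N)$, each instance takes $\hat O(H)$ slots.

Following [12], delay each instance by an independent uniform number of slots in $\{1,\dots,H\}$. Condition on the partitions. The schedule of each instance relative to its start is then fixed. In any slot, the load of a task is a sum of independent variables, each at most $\lceil\varphi/g\rceil$. Its mean is at most
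$$(\mu/H)\cdot\hat O(1+b/g)=\hat O(1+\varphi/g).$$
So w.h.p. every task has load $\hat O(1+\varphi/g)$ in every slot. Since $\varphi\ge1$, every machine has load
$$\hat O\big(1+\varphi/g+k\varphi/(\mu M)\big).$$

This is $\hat O(y^2)$. Indeed, (1) and (3) give
$$\frac{k\varphi}{\mu M}\le\frac{ky}{HT}\le y^2$$
and
$$\frac{\varphi^2}{g^2}\le\frac{\varphi^2(k/\mu+1)\,y}{bT}\le\frac{4N(k+H)\,y}{H^2T}=\tilde O\Big(\frac{T^3y}{H^3}\Big)=\tilde O(y^4).$$
The machines therefore need $\hat O(y)$ rounds per slot, and $\hat O(Hy)=\hat O(T)$ rounds in total.

**Bookkeeping.** The PRAM keeps posted minima and explicit keys in buckets indexed by instance and value. It discards outdated entries when a bucket is opened. In each slot it assembles one inbox per machine, using sorting and prefix sums. The total depth is $\hat O(H)$. The total work is $\hat O(kNq+kH)$ plus a term near-linear in the traffic. The traffic is $\hat O((n/y)\cdot y^2\cdot H)=\hat O(nT)$ words. By (2) and (T1), bookkeeping takes $\hat O(T)$ rounds. ∎

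## 5. A hopset from searches and closures

Our construction uses the pivots, signatures and fringes of Jambulapati, Liu and Sidford [13]. The idea of placing stars several recursion levels higher is from Cao, Fineman and Russell [14]. Closing small subproblems is due to Ashvinkumar, Bernstein, Probst Gutenberg and Saranurak [15].

Hoppenworth, Li, Mahabadi and Tarnawski [16] obtain the same hop bound as we do, with closures taken in an augmented graph. We need a version that uses only shallow searches and closures in the *original* graph, so that Lemma 6 applies. We give a full proof.

Let $\Gamma$ be a block graph with positive integer weights $w$ bounded by $\mathrm{poly}(n)$. An *extension* $\Gamma'$ adds explicit edges and new vertices, called *hubs*, without decreasing distances between portals. For $U\subseteq S$, let $\Gamma'\langle U\rangle$ be the subgraph induced by $U$ and all hubs.

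An *$(h,\alpha)$-route* for a path $P$ of $\Gamma$ is a walk in $\Gamma'$ with the same endpoints, at most $h$ edges, and weight at most $\alpha w(P)$, whose non-hub vertices all lie on $P$. Fix a shortest path for each reachable ordered pair. Let $\mathcal P$ be the set of all subpaths of these paths, so $|\mathcal P|\le N^4$.

Let $R$ be the least positive integer with $Z^{2R}\ge N$. Then $R=O(\log^{1/3}n)$, and so $(\log n)^{O(R)}=Z^{o(1)}$. Put $m_r=Z^{2(R-r)}$. Let $r^*$ be the least $r\ge0$ with $5m_r\le q$, and note that $r^*\le R-1$. Define
$$\beta=Z^{r^*+10}.$$
If $r^*>0$, then $Z^{2r^*}<5Z^4N/q$. Hence $\beta=\hat O(H)$ by (2).

**Lemma 8 (one pass).** Given $\Gamma'$ and $D$, the procedure below extends $\Gamma'$ so that the following holds w.h.p. Suppose $P\in\mathcal P$ has $D/2<w(P)\le D$, and every subpath of $P$ has a $(2\beta,\alpha)$-route in $\Gamma'$, where $1\le\alpha\le2$. Then $P$ has a $(\beta,\alpha+1/Z)$-route in the new extension.

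### 5.1 The procedure

For $r\ge-6$, define
$$D_r=\frac{D}{Z^{6+\min(r,r^*)}},\qquad \ell_r(e)=\Big\lfloor\frac{\beta w(e)}{D_r}\Big\rfloor+1,\qquad \Delta=4\beta,\qquad \rho_r=20Z^3\Delta\,5^{R-r}.$$
For $-6\le r\le R$ we have $\rho_r=\beta Z^{3+o(1)}$.

We build a tree of subsets of $S$, called *cells*. At each of the levels $-6,\dots,0$, the only cell is $S$. For a cell $U$ at level $r$, let $d_U$ be distance in $\Gamma'\langle U\rangle$ under $\ell_r$. Define the *ball*
$$B_U(x)=\{v\in U:\min(d_U(x,v),d_U(v,x))\le\rho_r\}.$$
The lengths $\ell_r$ are nondecreasing in $r$, so distances never decrease from a cell to its child. We maintain the invariant
$$|B_U(x)|\le5m_r\quad\text{for all }x\in U,\tag{4}$$
which is trivial for $r\le0$.

A cell $U$ at level $0\le r<R$ is processed as follows. Write $\rho=\rho_{r+1}$ and $m=m_{r+1}$.

**Pivots.** Each vertex of $U$ becomes a pivot independently with probability $\min\{1,c\log n/m\}$, for a large constant $c$.

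**Tests.** Each pivot $x$ defines four tests on vertices $v\in U$: a low and a high *out-test* "$d_U(x,v)\le\theta$", and a low and a high *in-test* "$d_U(v,x)\le\theta$". Low thresholds lie in $[2\rho,3\rho]$ and high thresholds in $[3\rho,4\rho]$. The *fringe* of a test consists of the vertices whose tested distance lies in $(\theta-\Delta,\theta+\Delta]$.

For each test, consider $10Z^3$ candidate thresholds in its range, spaced $2\Delta$ apart. Their fringes are disjoint subsets of $B_U(x)$. By (4), at least $5Z^3$ candidates have a fringe of size at most $m/Z$. Choose one of these uniformly and independently. The *signature* of a vertex is the set of tests it passes.

**Children when $r<r^*$.** Discard every $v$ for which some pivot $x$ has both $d_U(x,v)\le4\rho$ and $d_U(v,x)\le4\rho$. The children of $U$ are the signature classes of the remaining vertices, and all the fringes.

**Stars when $r<r^*$.** Let $\hat U$ be the ancestor of $U$ at level $r-6$. For each pivot $x$, compute the $\ell_r$-distances to and from $x$ in $\Gamma'\langle B_{\hat U}(x)\rangle$, up to depth $5\beta Z^6$. Add a hub $\hat x$. Add an edge $(v,\hat x)$ for each portal $v$ found to reach $x$, and an edge $(\hat x,v)$ for each portal $v$ reached from $x$. Each edge has weight $D_r/\beta$ times the computed distance.

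**Children when $r\ge r^*$.** The only child is the class of vertices failing all tests. The other signature classes and the fringes are called *leaves*. Each leaf lies in a pivot's ball, so it has at most $5m_r\le q$ vertices. For each leaf $L$, add the edges $(u,v)$ of weight $d_{\Gamma[L]}(u,v)$ for $u,v\in L$.

At level $R-1$ every vertex is a pivot and passes its own tests, so the recursion ends there. New edges are not used during the pass that creates them. They decrease no distance, because $(D_r/\beta)\ell_r\ge w$.

### 5.2 Shrinking neighbourhoods

A *chain* in $U$ is a sequence $Q$ of vertices of $U$ with $d_U(u,v)\le\Delta$ whenever $u$ precedes $v$. A single vertex is a chain. Distances to and from $Q$ are minima over its vertices. We use three further notions.

- $\operatorname{Rel}(Q)=\bigcup_{v\in Q}B_U(v)$.
- A vertex $x\in U$ is a *bridge* of $Q$ if $d_U(x,Q)\le4\rho$ and $d_U(Q,x)\le4\rho$.
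- A vertex $a\in U$ is a *survivor* of $Q$ if some $v\in Q$ has the same signature as $a$ and satisfies $\min(d_U(a,v),d_U(v,a))\le\rho$.

**Claim 9.** For a chain $Q$ fixed before the pivots of $U$ are sampled, the following hold w.h.p.

(a) $\operatorname{Rel}(Q)$ contains $O(\log n)(1+|\operatorname{Rel}(Q)|/m)$ pivots.

(b) Either some pivot is a bridge of $Q$, or $Q$ has at most $5m$ survivors.

(c) If all vertices of $Q$ fail all tests, then fewer than $m$ vertices of $U$ are within distance $\rho$ to or from $Q$.

*Proof.* Part (a) is a Chernoff bound. Any fixed set of at least $m$ vertices contains a pivot w.h.p., which proves (c). For the same reason, in (b) we may assume that there are fewer than $m$ bridges.

Let $A$ be the set of non-bridges $a$ with $d_U(a,Q)\le\rho$. Every $a\in A$ has $d_U(Q,a)>4\rho$. Let $i(a)$ be the first position on $Q$ within distance $\rho$ from $a$. For distinct $x,a\in A$, say that $x$ *beats* $a$ if

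1. $d_U(a,x)\le3\rho$, or
2. $i(x)\le i(a)$ and $d_U(x,a)>3\rho$.

This relation does not depend on the pivots or thresholds. Of any two elements of $A$, one beats the other: if $i(x)\le i(a)$ and condition 2 fails, then $a$ beats $x$ by condition 1. Hence fewer than $2m$ elements are beaten by fewer than $m$ others. W.h.p. every other element is beaten by a pivot.

Suppose a pivot $x$ beats $a$, and let $v\in Q$ satisfy $d_U(a,v)\le\rho$.

- Under condition 1, $a$ passes the high in-test of $x$. The vertex $v$ fails it, since $d_U(Q,x)>4\rho$.
- Under condition 2, $a$ fails the low out-test of $x$. The vertex $v$ passes it, since its position is at least $i(x)$ and so $d_U(x,v)\le\rho+\Delta\le2\rho$.

In both cases the signatures of $a$ and $v$ differ. So fewer than $2m$ non-bridges survive through $d_U(a,v)\le\rho$. By symmetry, fewer than $2m$ survive through $d_U(v,a)\le\rho$. Adding the bridges gives (b). ∎

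Level by level, we apply Claim 9 in every cell to all single vertices and to all members of $\mathcal P$ that are chains in that cell. The overlap bound below shows that there are polynomially many cells, so a union bound applies.

**Invariant (4) is preserved.** A fringe has at most $m/Z$ vertices. If $r<r^*$, a vertex in a signature class was not discarded, so no pivot is a bridge of it. Its ball in the child consists of its survivors, and (b) applies. If $r\ge r^*$, use (c).

**Overlap is small.** By (a) and (4), a vertex $v\in U$ lies in the balls of $O(Z^2\log n)$ pivots. Each of their tests puts $v$ in its fringe independently with probability at most $1/(5Z^3)$. So w.h.p. $v$ lies in $O(\log n)$ children and leaves of $U$. In total, each portal lies in $(\log n)^{O(R)}=Z^{o(1)}$ cells and leaves.

For stars, note that $v\in B_{\hat U}(x)$ if and only if $x\in B_{\hat U}(v)$. For fixed $v$ and $r$, at most $m_{r-6}Z^{o(1)}$ pairs $(x,U)$ satisfy this. Each is sampled independently with probability at most $c\log n/m_{r+1}$. So w.h.p. $v$ lies in $\hat O(1)$ of the balls used for stars.

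Consequently, a pass adds $\hat O(q)$ edges at each portal, and only $\hat O(1)$ of them are incident to hubs.

### 5.3 Proof of Lemma 8

**Segments.** Call an edge of $P$ an *$r$-cut* if $\lfloor(\text{weight of the prefix of }P)/D_r\rfloor$ differs at its two ends. There are at most $D/D_r$ such edges. Every $r$-cut is also an $(r+1)$-cut.

We define a hierarchy of subpaths of $P$, called *segments*. For $-6\le r\le0$, the level-$r$ segments are obtained by removing the $r$-cuts from $P$. Every level-$r$ segment $Q$ will be assigned to a level-$r$ cell $U$ containing it, and will contain no $r$-cut. Thus $w(Q)\le D_r$. The routes of the subpaths of $Q$ lie in $\Gamma'\langle U\rangle$ and have $\ell_r$-length at most $\alpha\beta+2\beta\le\Delta$. So $Q$ is a chain in $U$.

Let $r\ge0$. If $r<r^*$ and some pivot is a bridge of $Q$, call $Q$ *bridged* and do not subdivide it. Otherwise no vertex of $Q$ is discarded, and we subdivide $Q$ as follows.

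Consider an out-test. Suppose the first passing vertex of $Q$ precedes the last failing one. By the chain property, these two and all vertices between them lie in the fringe. In every case, therefore, $Q$ consists of a failing prefix, a *middle* inside the fringe, and a passing suffix, any of which may be empty. The same holds for in-tests, with passing and failing exchanged.

All of $Q$ fails the tests of pivots outside $\operatorname{Rel}(Q)$. If $\operatorname{Rel}(Q)$ contains $t$ pivots, cutting at all these boundaries gives at most $8t+1$ parts.

- A part inside some middle is assigned to the corresponding fringe.
- Every other part has a constant signature and is assigned to that class.

Two parts of the second kind have different signatures, since some test has one in its prefix and the other in its suffix.

Finally, remove the $(r+1)$-cuts. Parts assigned to leaves are *leaf segments*. The remaining parts are the level-$(r+1)$ segments. At the end, the bridged segments and leaf segments partition the vertices of $P$.

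**Counting segments.** Let $n_r$ be the number of level-$r$ segments. Let $\sigma_r=\sum_Q|\operatorname{Rel}(Q)|/m_r$, summed over these segments. For $0\le r<r^*$,
$$n_{r+1}\le O(\log n)(n_r+Z^2\sigma_r)+Z^{r+7},\qquad \sigma_{r+1}\le5n_r+5Z^{r+7}+n_{r+1}/Z.$$

The first bound follows from Claim 9(a) and the number of $(r+1)$-cuts. The three terms of the second arise as follows.

- Before the $(r+1)$-cuts are removed, the class parts of one segment have disjoint sets $\operatorname{Rel}$ in their child cells. These sets consist of survivors, so their sizes total at most $5m_{r+1}$.
- Each cut adds at most another $5m_{r+1}$.
- A segment in a fringe contributes at most $m_{r+1}/Z$.

Put $\Phi_r=n_r+Z\sigma_r$. Then $\Phi_0=O(Z^7)$ and $\Phi_{r+1}\le O(Z\log n)\Phi_r+O(Z^{r+8})$. So $\Phi_r\le Z^{r+7+o(1)}$ for $0\le r\le r^*$. For negative $r$ we have $n_r\le Z^{r+6}+1$. Hence
$$n_r\le Z^{r+7+o(1)}\qquad(-6\le r\le r^*).\tag{5}$$

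For $r\ge r^*$ there are no new cuts, and a segment has at most one child that is not a leaf segment. Together with Claim 9(c), this gives $\sigma_{r+1}\le n_{r+1}\le n_r$. Level $r$ produces $O(\log n)(n_r+Z^2\sigma_r)$ leaf segments. The total number of bridged and leaf segments is therefore at most $Z^{r^*+9+o(1)}\le\beta/3$.

**Using a star.** Let the level-$r$ segment $Q$ be bridged by the pivot $x$ of $U$. Let $\hat Q$ be its ancestor segment at level $r-6$. It lies in $\hat U$ and runs, say, from $a$ to $b$. Choose $u,v\in Q$ with $d_U(u,x)\le\rho_r$ and $d_U(x,v)\le\rho_r$.

Follow the route of $\hat Q[a,u]$, and then a $d_U$-shortest path from $u$ to $x$. This walk has $\ell_{r-6}$-length at most $\Delta+\rho_r\le\rho_{r-6}$. It therefore lies in $\Gamma'\langle B_{\hat U}(x)\rangle$. Its $\ell_r$-length is at most
$$\alpha\beta\,w(\hat Q[a,u])/D_r+2\beta+\rho_r\le5\beta Z^6.$$
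The symmetric statements hold for a walk from $x$ through $v$ to $b$.

So both edges of $a\to\hat x\to b$ exist. Their total weight is at most
$$\alpha\big(w(\hat Q)+w(Q)\big)+(4+2\rho_r/\beta)D_r\le\alpha w(\hat Q)+Z^{3+o(1)}D_r.$$

**The new route.** Mark all these ancestors $\hat Q$ and all leaf segments. The topmost marked segments partition the vertices of $P$, and there are at most $\beta/3$ of them. Replace each by its two star edges or by its leaf edge. A leaf edge is no heavier than the segment it replaces. Keep the edges of $P$ between consecutive segments.

The resulting walk has at most $\beta$ edges, and its non-hub vertices lie on $P$. By (5), its weight exceeds $\alpha w(P)$ by at most
$$\sum_{0\le r<r^*}n_{r-6}\,Z^{3+o(1)}\,\frac{D}{Z^{r+6}}\le Z^{-2+o(1)}D\le\frac{w(P)}Z.\qquad∎$$

### 5.4 Implementation

**Proposition 10.** Let $k$ block graphs have nonnegative integer weights and initial values bounded by $\mathrm{poly}(n)$. In $\hat O(T)$ rounds, w.h.p., we can compute for every instance and portal an integer between $\operatorname{dist}$ and $(1+\eta)\operatorname{dist}$, where $\eta=O(\log n)/Z$.

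*Proof.* First assume that all weights and initial values are positive.

**Building the hopset.** Perform $\lceil\log_2N\rceil$ iterations. In each, run a pass for every power of two $D$ up to a sufficiently large polynomial in $n$. We claim that after iteration $i$, each $P\in\mathcal P$ with at most $2^i$ edges has a $(\beta,1+i/Z)$-route. This is trivial for $i=0$. For the inductive step, concatenating two routes gives a $(2\beta,1+i/Z)$-route for every member of $\mathcal P$ with at most $2^{i+1}$ edges. Lemma 8 then applies.

**Cost of a pass.** All $k$ instances run together. Consider any family of sets $U$ in which each portal occurs $\hat O(1)$ times. By the bounds of Section 5.2, the disjoint union of the graphs $\Gamma'\langle U\rangle$, without isolated hubs, is a search instance under any $\ell_r$. The PRAM copies the explicit edges. Each cluster reads the membership lists of its portals and forms its matrix on their copies. This takes $\hat O(T)$ rounds, and reversed graphs are handled in the same way.

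We need the balls $B_U(x)$ and $B_{\hat U}(x)$ of the pivots, with their distances. A cell can contain many centres $x$, but each vertex is in the balls of at most $\lambda=\hat O(1)$ of them. Activate each centre with probability $1/(2\lambda)$, and search from all active centres at once.

A search reports a nearest active centre and its exact distance. If $x$ is within the search depth of $v$, then with probability at least $1/(4\lambda)$ it is the only such active centre. So $O(\lambda\log n)$ searches in each direction find all these balls and distances w.h.p.

The stars of one level then need two searches on the disjoint union of their balls. All depths are $\hat O(\beta)=\hat O(H)$. Thresholds, signatures and children are computed by sorting, with $\hat O(kN)$ work. The leaves are closed by Lemma 6 in $\hat O(T+kq/T)=\hat O(T)$ rounds. By Lemma 7, a pass takes $\hat O(T)$ rounds, and there are $O(\log^2n)$ passes.

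**Computing estimates.** For each power of two $D$, put $\tau=D/(\beta Z)$. Search the final extension to depth $4\beta Z$, with lengths $\lfloor w/\tau\rfloor+1$ and initial values $\lceil a/\tau\rceil$. Multiply the results by $\tau$ and take the minimum over $D$.

No estimate is too small. If $D/2<\operatorname{dist}(v)\le D$, rounding along a route adds at most $(\beta+1)\tau\le4\operatorname{dist}(v)/Z$, and the route is within the search depth. This gives the claimed accuracy.

**Zeros and integrality.** In general, replace every weight and initial value $z$ by $NZz+1$. The new distances lie between $NZ\operatorname{dist}$ and $NZ\operatorname{dist}+N$. Divide their estimates by $NZ$ and round down. The result is $0$ when $\operatorname{dist}=0$, and has the claimed accuracy otherwise. ∎

## 6. Exact distances

We use the smoothing method of Rozhoň, Haeupler, Martinsson, Grunau and Zuzic [17] and the scaling method of Klein and Subramanian [18]. We include the argument to show that every intermediate graph is a block graph.

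**Lemma 11.** In the setting of Proposition 10, $O(\log n)$ calls to it yield, in each instance, a function $f$ with $\operatorname{dist}\le f\le a$ and $f(v)\le f(u)+2w(u,v)$ for every edge $(u,v)$.

*Proof.* Write $d=d_\Gamma$. Choose powers of two $\delta_0=\mathrm{poly}(n)$ and $K=O(\log n)$ with $\delta_0\ge\max a$ and $2^K>\delta_0K$. At step $i$, let $\alpha=1+i/K$ and $\delta=\delta_0/2^i$. We maintain a function $f$, whose values are multiples of $1/K$, such that
$$\operatorname{dist}\le f\le a,\qquad f(v)\le f(u)+\alpha d(u,v)+\delta\quad\text{for all }u,v.\tag{6}$$

Initially $f=a$. We stop when $\delta<1/K$, which happens within $K$ steps, so $\alpha\le2$ throughout. At that point $\delta$ can be dropped from (6), because all other finite terms are multiples of $1/K$. This gives the required function.

For one step, put $\alpha'=\alpha+1/K$ and
$$f^*(v)=\min_u\big(f(u)+\alpha'd(u,v)\big).$$
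Then $\operatorname{dist}\le f^*\le f$ and $f^*(v)\le f^*(u)+\alpha'd(u,v)$. So any $f'$ with $f^*\le f'\le\min\{f,f^*+\delta/2\}$ satisfies (6) for the next step.

Let $u$ attain the minimum for $v$. From $f^*(v)\le f(v)$ and (6) we get $d(u,v)\le K\delta$. Put $\Lambda=3K\delta$, which is an integer. Every $z$ on a shortest $u$–$v$ path satisfies
$$f(u)\le f(z)\le f(u)+\Lambda.$$
The first inequality holds by the minimality of $u$, and the second by (6). So all values of $f$ on this path lie in one *window* $[j\Lambda,(j+2)\Lambda)$ with $j\in\mathbb Z$.

The windows with even $j$ partition the line, as do those with odd $j$. For each parity, let $o(v)$ be the left end of the window containing $f(v)$. Keep only the edges whose ends lie in the same window. Give them weights $K\alpha'w$, and use the initial values $K(f-o)$. This is a block graph with nonnegative integer data. Each cluster can form its matrix after reading $f$ on $X_C$.

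Let $h$ be its distance function. Then $o(v)+h(v)/K\ge f^*(v)$, with equality for at least one parity. Also $h(v)/K<2\Lambda$. Proposition 10 therefore estimates $o+h/K$ from above, with error at most $2\Lambda\eta=6K\eta\delta\le\delta/2$. Let $f'$ be the minimum of $f$ and the two estimates. Its values are multiples of $1/K$. ∎

**Proof of Theorem 2.** Build the skeleton with the parameter $T$ of Section 4. Create one instance for each source $s$, with initial values $a_s$.

Apply Lemma 11 and put $\pi=\lceil f/2\rceil$. Then $\operatorname{dist}/2\le\pi\le a$, and $\pi(v)\le\pi(u)+w(u,v)$ on every edge. Replace the weights and initial values by
$$w(u,v)+\pi(u)-\pi(v)\qquad\text{and}\qquad a(v)-\pi(v).$$
This is again a block graph with nonnegative integer data. Its distance function is $\operatorname{dist}-\pi$, which is at most $\operatorname{dist}/2$.

After $O(\log n)$ repetitions all distances are zero. The sum of the functions $\pi$ then equals the original $\operatorname{dist}_s$. The partial sums lie in $[0,nW]$, so all weights remain polynomially bounded.

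We have made $O(\log^2n)$ calls to Proposition 10, which take $\hat O(T)=Tn^{o(1)}$ rounds in total. Lemma 5 now gives every node its exact distance from every source in $\tilde O(T)$ further rounds. ∎
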